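\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\baselineskip 16pt

\title[Weak type $(1,1)$ bound for Schr\"odinger groups]
{A short proof of the weak type $(1,1)$ bound for Schr\"odinger groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B37, 35J10, 47D06}
\keywords{Schr\"odinger group, weak type $(1,1)$, heat kernel, Gaussian upper bound, doubling measure}

\begin{abstract}
Let $X$ be a space of homogeneous type of dimension $n$, and let $L\geq 0$ be a self-adjoint operator on $L^2(X)$ whose heat kernel has a Gaussian upper bound of order $m\geq 2$. Chen, Duong, Li, Song and Yan proved that
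\[
\mu\big(\{x:|(I+L)^{-n/2}e^{itL}f(x)|>\lambda\}\big)\leq C\lambda^{-1}(1+|t|)^{n/2}\|f\|_{L^1(X)},\qquad t\in\R.
\]
We give a short, self-contained proof of this theorem. The operator is an average of heat operators at complex times, and we cut this average once, at a time determined by the distance to a level set of the maximal function of $f$. No decomposition into balls and no spectral multiplier estimates are needed. The same proof covers operators on arbitrary measurable subsets of $X$.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,d,\mu)$ be a metric measure space and $L$ a non-negative self-adjoint operator on $L^2(X)$. The Cauchy problem
\[
\begin{cases}
i\partial_tu+Lu=0,\\
u(\cdot,0)=f
\end{cases}
\]
is solved by $u(\cdot,t)=e^{itL}f$. The Schr\"odinger group $e^{itL}$ is unitary on $L^2(X)$, and one asks how much smoothing it needs in order to act on other Lebesgue spaces.

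For $\Delta=-\sum_j\partial_{x_j}^2$ on $\R^n$, H\"ormander \cite{H} showed that some smoothing is necessary whenever $p\neq2$ and $t\neq 0$. The estimate
\begin{equation}\label{Lp}
\|(I+L)^{-\gamma}e^{itL}f\|_p\leq C(1+|t|)^{\gamma}\|f\|_p,\qquad 1<p<\infty,
\end{equation}
is classical for $L=\Delta$ and $\gamma>n|1/2-1/p|$ (see \cite{Sj}), and Miyachi \cite{Mi} reached the critical value $\gamma=n|1/2-1/p|$.

For general operators the Fourier transform is replaced by an assumption on the heat semigroup. Write $V(x,r)$ for the measure of the ball with centre $x$ and radius $r$. We assume that $e^{-sL}$ has an integral kernel $H_s$ and that, for some $m\geq2$ and $C,c>0$,
\begin{equation}\label{GE}\tag{${\rm GE}_m$}
|H_s(x,y)|\leq\frac{C}{V(x,s^{1/m})}\exp\Big(-c\Big(\frac{d(x,y)^m}{s}\Big)^{\frac1{m-1}}\Big),\qquad s>0,\ x,y\in X.
\end{equation}
On doubling spaces, Carron, Coulhon and Ouhabaz \cite{CCO} deduced \eqref{Lp} from \eqref{GE} for $\gamma$ above the critical value; see also \cite{A,Bl,BDN,DN}. The critical case is due to Chen, Duong, Li and Yan \cite{CDLY}, who also obtained a Hardy space bound \cite{CDLY2}. At $p=1$, Chanillo, Kurtz and Sampson \cite{CKS} proved a weak type estimate on the real line. The general result is the following theorem of Chen, Duong, Li, Song and Yan \cite[Theorem 1.1]{CDLSY}, and the purpose of this paper is to give a simpler proof of it.

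\begin{thm}\label{main}
Let $(X,d,\mu)$ be a space of homogeneous type of dimension $n$, and let $L$ satisfy \eqref{GE}. There is a constant $C$ such that
\begin{equation}\label{weak}
\mu\big(\{x:|(I+L)^{-n/2}e^{itL}f(x)|>\lambda\}\big)\leq C\lambda^{-1}(1+|t|)^{n/2}\|f\|_{1}
\end{equation}
for all $f\in L^1(X)$, $t\in\R$ and $\lambda>0$.
\end{thm}

The proof in \cite{CDLSY} starts from a Calder\'on--Zygmund decomposition and sorts the balls by their radii. On each large ball the operator is split twice, first by a heat operator as in \cite{DM} and then by a smooth spectral cut-off. The high frequencies are controlled by kernel majorants with a Harnack property. The low frequencies require a dyadic spectral decomposition and Besov norm estimates for the resulting multipliers. Fan's extension to generalized Gaussian estimates \cite{Fan} follows the same plan.

None of these steps is needed here. We start from the formula
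\begin{equation}\label{sub}
(I+L)^{-n/2}e^{itL}=\int_0^\infty e^{(it-s)L}\,d\nu(s),\qquad d\nu(s)=\frac{s^{n/2-1}e^{-s}}{\Gamma(n/2)}\,ds.
\end{equation}
Let $\rho(y)$ be the distance from $y$ to a set $F$ on which the maximal function of $f$ is small. The main point is to cut the integral \eqref{sub}, separately for each source point $y$, at the time
\begin{equation}\label{cut}
\sigma(y)=\Big(\frac{1+|t|}{\rho(y)}\Big)^{\frac m{m-1}}.
\end{equation}
The times $s\leq\sigma(y)$ are estimated in $L^2(X)$, where $e^{itL}$ can be discarded, and the times $s>\sigma(y)$ are estimated in $L^1(F)$. Each estimate reduces to an elementary integral in $s$. Apart from the spectral theorem, the only results we quote are the Hardy--Littlewood maximal theorem and the maximum principle for bounded holomorphic functions.

Several ingredients have earlier sources. Formula \eqref{sub} is a standard route to non-endpoint bounds; see \cite{CCO,Bl}. Treating part of the bad function in $L^2$ by means of the smoothing factor is Fefferman's idea \cite{F}, and expanding such an $L^2$ norm as a bilinear sum is familiar from Christ \cite{Ch}. The time \eqref{cut} is a pointwise counterpart of the frequency threshold in \cite{CDLSY}, and the distance to a closed set is used as in the Marcinkiewicz integral \cite[Chapter I]{St}. Lemma~\ref{complex} below is essentially known \cite[Lemma 4.1]{DOS}; we prove it by a variant of the Phragm\'en--Lindel\"of argument of Davies \cite{D2} (see also \cite{CS}). Our contribution is the pointwise splitting of \eqref{sub} and the resulting proof.

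Section 2 contains two lemmas on the heat semigroup, one for real and one for complex times. Theorem~\ref{main} is proved in Section 3, and Section 4 treats measurable subsets of $X$.

\section{Preliminary results}

Throughout, $d$ is a metric and $\mu$ is a Borel measure which is positive and finite on the open balls $B(x,r)$. That $X$ is of homogeneous type of dimension $n>0$ means that
\begin{equation}\label{doub}
V(x,\kappa r)\leq C\kappa^nV(x,r),\qquad x\in X,\ r>0,\ \kappa\geq1.
\end{equation}
The letter $C$ denotes constants depending only on $n$, $m$ and the constants in \eqref{doub} and \eqref{GE}. The uncentred maximal function $Mf(x)=\sup_{B\ni x}\mu(B)^{-1}\int_B|f|\,d\mu$ satisfies
\begin{equation}\label{HL}
\mu(\{Mf>\alpha\})\leq C\alpha^{-1}\|f\|_1,\qquad \alpha>0;
\end{equation}
see \cite[Chapter III]{CW}.

Put $q=m/(m-1)$, so that $1<q\leq2$ and $1/m+1/q=1$. By \eqref{doub} we have $V(y,r)\leq C(1+d(x,y)/r)^nV(x,r)$. Hence, after decreasing $c$, we may write \eqref{GE} as
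\begin{equation}\label{gauss}
|H_s(x,y)|+|H_s(y,x)|\leq\frac{C}{V(y,r)}\,e^{-c(d(x,y)/r)^q},\qquad r=s^{1/m}.
\end{equation}
Summing over the shells $(k-1)r\leq d(x,y)<kr$ shows that, for $a,r>0$ and measurable $u$,
\begin{equation}\label{shell}
\int_Xe^{-a(d(x,y)/r)^q}|u(x)|\,d\mu(x)\leq C_a\sup_{k\geq1}\,k^{-n}\int_{B(y,kr)}|u|\,d\mu .
\end{equation}
In particular, by \eqref{doub},
\begin{equation}\label{vol}
\int_Xe^{-a(d(x,y)/r)^q}\,d\mu(x)\leq C_aV(y,r).
\end{equation}

\begin{lemma}\label{real}
Let $f\in L^2(X)$ and $\alpha>0$. Suppose that $F=\{Mf\leq\alpha\}$ is non-empty, and put $\rho(y)=d(y,F)$. If $|u|\leq|f|$ and $s>0$, then for almost every $y$,
\[
|e^{-sL}u(y)|\leq C\alpha\big(1+\rho(y)s^{-1/m}\big)^n.
\]
\end{lemma}

\begin{proof}
Let $r=s^{1/m}$ and $k\geq1$. The ball $B(y,kr+\rho(y))$ meets $F$, so the average of $|f|$ over it is at most $\alpha$. Therefore
\[
\int_{B(y,kr)}|u|\,d\mu\leq\alpha V(y,kr+\rho(y))\leq C\alpha k^n\big(1+\rho(y)/r\big)^nV(y,r).
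\]
Now apply \eqref{gauss} and \eqref{shell}.
\end{proof}

By \eqref{gauss} and \eqref{vol}, $\|H_s(\cdot,y)\|_2^2\leq C/V(y,s^{1/m})$, and this bound is uniform for $y$ in a bounded set. So we may define
\[
K_{s,t}(\cdot,y)=e^{itL}H_s(\cdot,y)\in L^2(X).
\]
For $u\in L^2(X)$ of bounded support we then have the $L^2$-valued integral
\begin{equation}\label{kernel}
e^{(it-s)L}u=\int_XK_{s,t}(\cdot,y)\,u(y)\,d\mu(y).
\end{equation}

\begin{lemma}\label{complex}
Let $s>0$ and $t\in\R$. For almost every $y$,
\[
\int_Xd(x,y)\,|K_{s,t}(x,y)|\,d\mu(x)\leq C(s+|t|)^{n/2+1}s^{-n/2-1/q}.
\]
\end{lemma}

\begin{proof}
Put $\ell=s+|t|$ and $R=\ell s^{-1/q}=(\ell/s)s^{1/m}$. We assume $t\leq0$; for $t>0$, reflect the following construction in the real axis. On the quadrant $Q=\{\zeta:\Re\zeta\geq0,\ \Im\zeta\geq0\}$ consider the bounded function
\[
W(\zeta)=\frac{\ell^{2-q}}{\zeta+i\ell},\qquad\text{for which}\qquad \Re W(\zeta)=\frac{\ell^{2-q}\Re\zeta}{|\zeta+i\ell|^2}.
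\]
Its real part vanishes on the imaginary axis. Since $1<q\leq2$, we also have
\begin{equation}\label{W}
\Re W(\theta)\leq\frac{2\ell^{2-q}}{\theta+\ell}\leq2(\theta+s/2)^{1-q}\quad(\theta>0),
\qquad \Re W(s/2-it)\geq\frac{s}{8\ell^q}=\frac1{8R^q}.
\end{equation}

By the semigroup law, almost every $y$ satisfies $e^{-\theta L}H_{s/2}(\cdot,y)=H_{\theta+s/2}(\cdot,y)$ for all positive rational multiples $\theta$ of $s$. Fix such a $y$ and a ball $B$. With $c$ as in \eqref{gauss}, set
\[
\Phi(\zeta)=\chi_B\,\exp\Big(\frac c4\,W(\zeta)\,d(\cdot,y)^q\Big)\,e^{-\zeta L}H_{s/2}(\cdot,y).
\]
This $L^2$-valued function is bounded and continuous on $Q$, and holomorphic in the interior. We claim that
\begin{equation}\label{Phi}
\|\Phi(\zeta)\|_2^2\leq C/V(y,s^{1/m}),\qquad \zeta\in Q.
\end{equation}
By the Phragm\'en--Lindel\"of maximum principle, applied to the scalar functions $\langle\Phi(\zeta),v\rangle$, it suffices to check this on the boundary of $Q$.

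For imaginary $\zeta$ the exponential has modulus one and $e^{-\zeta L}$ is unitary. Thus $\|\Phi(\zeta)\|_2\leq\|H_{s/2}(\cdot,y)\|_2$, and \eqref{Phi} follows from \eqref{doub}. For $\zeta=\theta$ as above, put $r=(\theta+s/2)^{1/m}$. Then $\Re W(\theta)\leq2r^{-q}$ by \eqref{W}, so \eqref{gauss} and \eqref{vol} give
\[
\|\Phi(\theta)\|_2^2\leq\frac{C}{V(y,r)^2}\int_Xe^{-c(d(x,y)/r)^q}\,d\mu(x)\leq\frac C{V(y,r)}\leq\frac{C}{V(y,s^{1/m})}.
\]
By continuity this bound holds for all $\theta>0$, and \eqref{Phi} is proved.

Now take $\zeta=s/2-it$, so that $e^{-\zeta L}H_{s/2}(\cdot,y)=K_{s,t}(\cdot,y)$, and let $B$ increase to $X$. By \eqref{W} and \eqref{Phi},
\[
\int_Xe^{\frac c{16}(d(x,y)/R)^q}|K_{s,t}(x,y)|^2\,d\mu(x)\leq\frac C{V(y,s^{1/m})}.
\]
By \eqref{vol}, $\int_Xd(x,y)^2e^{-\frac c{16}(d(x,y)/R)^q}d\mu(x)\leq CR^2V(y,R)$. The Cauchy--Schwarz inequality and \eqref{doub} therefore yield
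\[
\int_Xd(x,y)|K_{s,t}(x,y)|\,d\mu(x)\leq CR\Big(\frac{V(y,R)}{V(y,s^{1/m})}\Big)^{1/2}\leq CR\,(\ell/s)^{n/2},
\]
which is the assertion.
\end{proof}

\section{Proof of Theorem~\ref{main}}

Write $T=(I+L)^{-n/2}e^{itL}$. As usual, it suffices to consider $f\in L^2(X)$ of bounded support: these functions are dense in $L^1(X)$, and $T$ then extends by continuity to a map from $L^1$ to $L^{1,\infty}$. Fix $\lambda>0$ and put
\[
\tau=1+|t|,\qquad \alpha=\lambda\tau^{-n/2},\qquad F=\{Mf\leq\alpha\}.
\]
By \eqref{HL},
\begin{equation}\label{exc}
\mu(X\setminus F)\leq C\lambda^{-1}\tau^{n/2}\|f\|_1,
\end{equation}
so we may assume that $F$ is non-empty. Let $\rho(y)=d(y,F)$ and $\sigma(y)=(\tau/\rho(y))^q$, with $\sigma(y)=\infty$ when $\rho(y)=0$. For $s>0$ set
\[
g_s=f\chi_{\{\sigma\geq s\}},\qquad b_s=f\chi_{\{\sigma<s\}}.
\]
Formula \eqref{sub}, which is a consequence of the spectral theorem, gives $Tf=e^{itL}g+b$, where
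\[
g=\int_0^\infty e^{-sL}g_s\,d\nu(s),\qquad b=\int_0^\infty e^{(it-s)L}b_s\,d\nu(s).
\]
Both integrals converge in $L^2(X)$, because the integrands are bounded and left-continuous and $\nu$ is a probability measure. We shall prove that
\begin{align}
\|g\|_2^2&\leq C\alpha\tau^n\|f\|_1,\label{good}\\
\int_F|b|\,d\mu&\leq C\tau^{n/2}\|f\|_1.\label{bad}
\end{align}
These two estimates imply the theorem. Indeed, $e^{itL}$ is unitary, so Chebyshev's inequality and \eqref{exc} give
\[
\mu(\{|Tf|>\lambda\})\leq\mu(X\setminus F)+\frac4{\lambda^2}\|g\|_2^2+\frac2\lambda\int_F|b|\,d\mu\leq C\lambda^{-1}\tau^{n/2}\|f\|_1.
\]

\medskip
\noindent\underline{Proof of \eqref{good}.}
Expand the square and use the symmetry in the two times. Then apply Lemma~\ref{real} to $u=g_{s'}$ at time $s+s'\geq s$, together with $\nu((0,s])\leq Cs^{n/2}$:
\begin{align*}
\|g\|_2^2&\leq2\int_0^\infty\!\!\int_0^s\big|\langle g_s,e^{-(s+s')L}g_{s'}\rangle\big|\,d\nu(s')\,d\nu(s)\\
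&\leq C\alpha\int_X|f(y)|\int_0^{\sigma(y)}\big(1+\rho(y)s^{-1/m}\big)^ns^{n-1}e^{-s}\,ds\,d\mu(y).
\end{align*}
The inner integral is at most
\[
C\int_0^\infty s^{n-1}e^{-s}\,ds+C\rho(y)^n\int_0^{\sigma(y)}s^{n/q-1}\,ds\leq C+C\rho(y)^n\sigma(y)^{n/q}\leq C\tau^n,
\]
the second term being absent when $\rho(y)=0$. This proves \eqref{good}.

\medskip
\noindent\underline{Proof of \eqref{bad}.}
If $\sigma(y)<s$ and $x\in F$, then $d(x,y)\geq\rho(y)>0$. So \eqref{kernel} and Lemma~\ref{complex} give
\[
\int_F|e^{(it-s)L}b_s|\,d\mu\leq C(s+|t|)^{n/2+1}s^{-n/2-1/q}\int_{\{\sigma<s\}}\frac{|f(y)|}{\rho(y)}\,d\mu(y).
\]
Since $s+|t|\leq(1+s)\tau$, we have $(s+|t|)^{n/2+1}e^{-s}\leq C\tau^{n/2+1}$. Integrating against $d\nu(s)$, we obtain
\[
\int_F|b|\,d\mu\leq C\tau^{n/2+1}\int_{\{\rho>0\}}\frac{|f(y)|}{\rho(y)}\int_{\sigma(y)}^\infty s^{-1-1/q}\,ds\,d\mu(y).
\]
The inner integral equals $q\,\sigma(y)^{-1/q}=q\,\rho(y)/\tau$. This proves \eqref{bad}, and with it Theorem~\ref{main}.\qed

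\bigskip

The growth in $t$ in \eqref{weak} is optimal, as was shown in \cite{CDLSY}. A Gaussian gives a quick way to see this.

\begin{prop}
There is $c_n>0$ such that, for every $t\in\R$,
\[
\|(I+\Delta)^{-n/2}e^{it\Delta}\|_{L^1(\R^n)\to L^{1,\infty}(\R^n)}\geq c_n(1+|t|)^{n/2}.
\]
\end{prop}

\begin{proof}
Let $f=(I+\Delta)^{n/2}e^{-|\cdot|^2/4}$, a Schwartz function independent of $t$. Then
\[
|(I+\Delta)^{-n/2}e^{it\Delta}f(x)|=(1+t^2)^{-n/4}\exp\Big(-\frac{|x|^2}{4(1+t^2)}\Big).
\]
This exceeds $e^{-1/4}(1+t^2)^{-n/4}$ on the ball $|x|<(1+t^2)^{1/2}$, whose volume is a constant times $(1+t^2)^{n/2}$.
\end{proof}

\section{Schr\"odinger groups on measurable subsets}

A measurable set $\Omega\subset X$ need not be doubling in its own right. As in \cite{DM} and \cite[Section 4]{CDLSY}, it is enough that the surrounding space is.

\begin{thm}\label{subset}
Let $\Omega$ be a measurable subset of a space of homogeneous type $X$ of dimension $n$. Let $L$ be a non-negative self-adjoint operator on $L^2(\Omega)$ whose heat kernel satisfies \eqref{GE} for $x,y\in\Omega$, where $V$ denotes the volume of balls in $X$. Then for all $f\in L^1(\Omega)$, $t\in\R$ and $\lambda>0$,
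\[
\mu\big(\{x\in\Omega:|(I+L)^{-n/2}e^{itL}f(x)|>\lambda\}\big)\leq C\lambda^{-1}(1+|t|)^{n/2}\|f\|_{L^1(\Omega)}.
\]
\end{thm}

\begin{proof}
Extend $f$ by zero, and form $Mf$, $F$ and $\rho$ in $X$. The inequalities \eqref{shell} and \eqref{vol} remain true when their left-hand sides are integrated over $\Omega$ only, and \eqref{doub} was applied only to balls of $X$. Hence the proofs of Lemmas~\ref{real} and~\ref{complex} are valid on $\Omega$. So is the argument of Section 3, with $F\cap\Omega$ as the domain of integration in \eqref{bad}.
\end{proof}

For example, Theorem~\ref{subset} applies with $m=2$ to the Dirichlet Laplacian on any open subset of $\R^n$, because its heat kernel is dominated by that of $\R^n$ \cite[Example 2.1.8]{D}.

\end{document}
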